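\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\st}[1]{\par\medskip{\bf #1}}
\newcommand{\fin}{\qquad$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf ON THE MULTIPLICITIES FOR WHICH ALL NUMERICAL\\
SEMIGROUPS, OR ALL SYMMETRIC ONES,\\
ARE WEIERSTRASS SEMIGROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In characteristic zero, all numerical semigroups of multiplicity $m$ with $e$ minimal generators are Weierstrass semigroups if and only if $m\le5$ or $e\le3$. All symmetric semigroups of multiplicity $m$ are Weierstrass semigroups if and only if $m\le7$. For each $m\ge8$ there is a symmetric exception with five generators.

The exceptions of prime multiplicity, such as $\langle7,22,30,45\rangle$, come from a local criterion. A semigroup whose Ap\'ery set is close enough to an arithmetic progression is a Weierstrass semigroup exactly when its deviation from the progression is a sum of sequences attached to plane curve singularities. In multiplicity $7$ the criterion is one linear inequality.
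\end{abstract}

\section{Introduction.}

Let $P$ be a point of a curve. The pole orders at $P$ of the functions having no other pole form a numerical semigroup $H(P)$, and the semigroups obtained in this way are called Weierstrass. The two simplest invariants of a numerical semigroup are its multiplicity $m$, which is its least positive element, and its embedding dimension $e\le m$, which is the number of its minimal generators.

The problem of recognizing Weierstrass semigroups goes back to Hurwitz [H]. When $m$ or $e$ is small there is no obstruction. The following statement collects work of Maclachlan [M], Komeda [K], [K1] and others; see the introduction of [E-S] for further references.

\st{Theorem 1.} In characteristic zero, a numerical semigroup is Weierstrass if $m\le5$, if $e\le3$, or if it is symmetric and $e=4$.
\medskip

The first non--Weierstrass semigroup, due to Buchweitz [B], has multiplicity $13$. Komeda [K2] reached the multiplicities $8$ and $12$. Recently Eisenbud and Schreyer [E-S] found examples with four generators, among them $\langle6,9,13,16\rangle$ and others of multiplicity $8$ and $9$. As far as we know, multiplicity $7$ has remained undecided.

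Symmetric non--Weierstrass semigroups were first constructed by St\"ohr [T, Scholium 3.5], and Torres [T1] extended the construction to coverings of prime degree. These constructions start from a non--Weierstrass semigroup and at least double its multiplicity, so that even with [E-S] they give nothing below multiplicity $12$. In the positive direction, particular symmetric semigroups of multiplicity $6$ are studied in [K-M-P] and [C-F-S-V]; see also [K-O] for cyclic coverings of degree $6$.

In this paper we determine exactly how far Theorem 1 can be extended.

\st{Theorem A.} Let the ground field be algebraically closed of characteristic zero.
\begin{itemize}
\item[(A1)] Let $2\le e\le m$. All numerical semigroups of multiplicity $m$ and embedding dimension $e$ are Weierstrass if and only if $m\le5$ or $e\le3$.
\item[(A2)] Every symmetric semigroup of multiplicity $m\le7$ is Weierstrass.
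\item[(A3)] For every $m\ge8$ there is a symmetric semigroup of multiplicity $m$ and embedding dimension $5$ which is not Weierstrass.
\end{itemize}

A function of prime degree does not factor through an intermediate curve. We shall therefore need an obstruction which does not come from a covering. To state it we make two definitions.

\st{Definition 1.} Let $m\ge3$. A sequence of integers $\nu=(\nu_0,\dots,\nu_{m-1})$ is {\it admissible} if $\nu_0=\nu_1=0$ and $\nu_i+\nu_j\le\nu_{i+j}$ for $i+j<m$. For such a sequence and for $n>0$ prime to $m$ we set
$$
w_k=kn-m\nu_k,\qquad H(m,n,\nu)=\bigcup_{k=0}^{m-1}(w_k+m\N).
$$

This set is a numerical semigroup whenever $n\ge2\nu_{m-1}$, because then $w_i+w_j\ge w_{i+j-m}$ for $i+j\ge m$. Every numerical semigroup containing $m$ has the form $H(m,n,\nu)$.

\st{Definition 2.} Let $K$ be the ground field and $\OO=K[[t]]$. A {\it local pair} of rank $m$ consists of a product $B$ of discrete valuation rings, which is a free $\OO$--algebra of rank $m$, and an element $y\in B$ such that $1,y,\dots,y^{m-1}$ are linearly independent over $\OO$. Let $B_k$ be the set of elements of $B$ which are polynomials in $y$ over $K((t))$ of degree at most $k$. Their coefficients of $y^k$ form a fractional ideal $t^{-\lambda_k}\OO$. We call $(\lambda_0,\dots,\lambda_{m-1})$ the {\it local sequence} of the pair.

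\st{Theorem B.} Let $H=H(m,n,\nu)$ be a numerical semigroup. We compare three conditions:
\begin{itemize}
\item[(i)] $H$ is Weierstrass.
\item[(ii)] $\nu$ is a finite sum of local sequences of length $m$.
\item[(iii)] $\nu_5+\nu_6\ge3\nu_2+2\nu_3$, that is, $w_1+w_5+w_6\le3w_2+2w_3$.
\end{itemize}
\begin{itemize}
\item[(B1)] We have (i) $\Rightarrow$ (ii) provided that
\begin{equation}
n>m(\nu_{k+2}-\nu_k)\quad\text{for }0\le k\le m-3.
\end{equation}
\item[(B2)] We have (ii) $\Rightarrow$ (i) provided that $n$ is large enough in terms of $\nu$.
\item[(B3)] For $m\ge7$ we have (ii) $\Rightarrow$ (iii), and for $m=7$ also (iii) $\Rightarrow$ (ii).
\end{itemize}

Section 2 deals with local sequences and contains the inequality on which our examples depend (Proposition 2.3). Theorem B is proved in Section 3, where we also comment on its hypotheses. Section 4 contains the proof of Theorem A. There we first give the non--Weierstrass semigroups, which for each $m\ge7$ form a set of positive lower density. We then write down a curve for each symmetric semigroup of multiplicity $6$ or $7$.

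Local sequences are the exponents of triangular integral bases, as studied by Ore [Or] and Okutsu [Ok]; for $B=\OO^m$ they are Bhargava's $P$--sequences [Bh]. The proof of (B1) compares pole orders of products of basis elements, as is done in bounding scrollar invariants (see [V]). The use of singular plane models to realize semigroups goes back to Hensel and Landsberg (see [E-S]). For $m=6$, and for the symmetric case with $m=8$, we use the device of St\"ohr and Torres [T], [T1, Section 4.2]: a long initial run of multiples of $N$ in $H(P)$ forces an $N$--sheeted covering.

\st{Conventions.} The field $K$ is algebraically closed of characteristic zero, and curves are projective, irreducible and non--singular unless a plane model is meant. We write $R$ for the ring of functions regular outside $P$, and $\rho(f)$ for the pole order of $f$ at $P$. The Ap\'ery set of $H$ with respect to $m\in H$ consists of the least elements of $H$ in the $m$ residue classes modulo $m$. If $W$ is its largest element, then $H$ is symmetric exactly when $w\mapsto W-w$ permutes the Ap\'ery set; in that case $W-m$ is odd.

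Let $x\in R$ with $\rho(x)=m$. If the pole orders of $z_0,\dots,z_{m-1}\in R$ are pairwise incongruent modulo $m$, then
\begin{equation}
\rho\Big(\sum a_kz_k\Big)=\max_k\big(m\deg a_k+\rho(z_k)\big)\qquad(a_k\in K[x]).
\end{equation}
Hence such functions form a $K[x]$--basis of $R$ if and only if their pole orders form the Ap\'ery set of $H(P)$.

\section{Local sequences.}

Given a local pair $(B,y)$ with sequence $\lambda$, choose $z_k\in B_k$ with leading coefficient $t^{-\lambda_k}$, and write $z_k=t^{-\lambda_k}g_k(y)$ with $g_k$ monic of degree $k$.

\st{Lemma 2.1.} (i) The elements $z_0,\dots,z_k$ form an $\OO$--basis of $B_k$.\\
(ii) We have $\lambda_0=0\le\lambda_1$ and $\lambda_i+\lambda_j\le\lambda_{i+j}$. In particular $\lambda$ is non--decreasing.\\
(iii) The coefficients of $g_k$ lie in $\OO$.

{\bf Proof.} The leading coefficient identifies $B_k/B_{k-1}$ with $t^{-\lambda_k}\OO$, which gives (i). Statement (ii) follows from $B_0=\OO$, $y\in B_1$ and $z_iz_j\in B_{i+j}$. By (i) we can write $yz_k=t^{\lambda_{k+1}-\lambda_k}z_{k+1}+\sum_{j\le k}a_jz_j$ with $a_j\in\OO$. Thus
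$$
g_{k+1}=yg_k-\sum_{j\le k}a_jt^{\lambda_k-\lambda_j}g_j,
$$
and (iii) follows by induction.\fin

The {\it merge} of several sequences is the list of all their terms, with repetitions, in non--decreasing order. The sequence $(0)$ is local, and the next lemma produces others.

\st{Lemma 2.2.} If $(\lambda_k)$ is local, so is $(\lambda_k+k)$. A merge of local sequences is local.

{\bf Proof.} For the first assertion replace $y$ by $ty$. For the second, let $(B,y)$ and $(B',y')$ be local pairs. After adding a constant to $y'$ we may assume that the characteristic polynomials of $y$ and $y'$ are coprime modulo $t$. Then $(B\times B',(y,y'))$ is a local pair.

Fix $j\ge1$. By Lemma 2.1, the number of $k$ with $\lambda_k<j$ is the least degree of a monic polynomial $g$ over $\OO$ with $g(y)\in t^jB$. We must show that this degree is additive. The product of such polynomials for $y$ and for $y'$ is one for $(y,y')$. Conversely, by Hensel's lemma a polynomial $g$ for $(y,y')$ is a product of monic factors $g=hh'$ such that $h'(y)$ and $h(y')$ are units. Then $h(y)\in t^jB$ and $h'(y')\in t^jB'$.\fin

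\st{Proposition 2.3.} A local sequence of length $m\ge7$ with $\lambda_1=0$ satisfies
$$
\lambda_5+\lambda_6\ge3\lambda_2+2\lambda_3 .
$$

{\bf Proof.} Put $a=\lambda_2$ and $b=\lambda_3$. By Lemma 2.1 (ii),
\begin{equation}
\lambda_5\ge a+b,\qquad\lambda_6\ge3a,\qquad\lambda_6\ge2b .
\end{equation}
This settles the cases $b=a$ and $b\ge2a$. So let $a<b<2a$; in particular $a\ge2$. As $\lambda_1=0$, the elements $1,y,z_2$ are part of a basis of $B$, and therefore
\begin{equation}
z_2\notin\OO+\OO y+tB .
\end{equation}

Divide $g_3$ by $g_2$, say $g_3=(y-c)g_2+\ell$ with $c\in\OO$ and $\deg\ell\le1$. Since $\ell(y)\in t^aB$, we have $\ell=t^a(\kappa(y-c)+\tau)$ with $\kappa,\tau\in\OO$. Replace $y$ by $y-c$ and $z_2$ by $z_2+\kappa$. We then have
\begin{equation}
t^az_2=y^2+\alpha y+\gamma,\qquad t^{b-a}z_3=yz_2+\tau
\end{equation}
with $\alpha,\gamma,\tau\in\OO$.

{\bf Case 1:} $\alpha$ is a unit. By (5),
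$$
z_2^3=t^{-3a}(y^6+3\alpha y^5+\cdots),\qquad z_3^2=t^{-2b}(y^6+2\alpha y^5+\cdots).
$$
The determinant of these two elements of $B_6/B_4$ with respect to the basis $z_5,z_6$ is $\pm\alpha\,t^{\lambda_5+\lambda_6-3a-2b}$. It lies in $\OO$, and the inequality follows.

{\bf Case 2:} $\alpha\in t\OO$. If $\gamma$ were a unit, multiplying the second equation of (5) by $y+\alpha$ would give $\gamma z_2\equiv\tau(y+\alpha)$ modulo $tB$, contrary to (4). If $\gamma\in t^2\OO$, the equation
$$
(y/t)^2+(\alpha/t)(y/t)+\gamma/t^2=t^{a-2}z_2
$$
shows that $y/t$ is integral over $B$. Since $B$ is normal we get $y/t\in B$, contrary to $\lambda_1=0$. Hence $\gamma/t$ is a unit.

The first equation of (5) now shows that $y$ lies in the Jacobson radical of $B$, and then that $y^2/t$ is a unit. So $y$ is not a zero divisor and $tB=y^2B$. The second equation gives $\tau\in t\OO$, whence $yz_2\in y^2B$ and $z_2\in yB$. Consequently $z_2^3\in tB$, that is, $\lambda_6\ge3a+1$. Together with (3) this proves the inequality when $b=a+1$.

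Finally suppose $b\ge a+2$ and write $\tau=\sigma\gamma$ with $\sigma\in\OO$. Modulo $t^2B=y^4B$, the equations (5) give
$$
yz_2\equiv-\sigma\gamma\equiv\sigma y(y+\alpha).
$$
Cancelling $y$ we contradict (4).\fin

For $m=7$ there is no further condition on sums.

\st{Proposition 2.4.} An admissible sequence $\nu=(0,0,a,b,c,d,e)$ with $d+e\ge3a+2b$ is a sum of local sequences.

{\bf Proof.} Admissibility means that $0\le a\le b\le c\le d\le e$ and
$$
c\ge2a,\qquad d\ge a+b,\qquad e\ge a+c,\qquad e\ge2b .
$$
Let $i\ge0$, $j\ge2i$ and $k\ge i+j$. By Lemma 2.2 the sequences $(0,i)$, $(0,0,j-2i)$ and $(0,0,j-2i,k-3i)$ are local, hence so are $(0,i,j)$ and $(0,i,j,k)$. Therefore $\nu$ itself is local in three cases:
\begin{itemize}
\item if $a=0$, it is the merge of $(0,b,e)$, $(0,c)$ and $(0,d)$;
\item if $d\ge2b$, it is the merge of $(0,a,c,e)$ and $(0,b,d)$;
\item if $d\ge a+c$, it is the merge of $(0,a,c,d)$ and $(0,b,e)$.
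\end{itemize}
In particular $\lambda=(0,0,1,1,2,2,3)$ and $\lambda'=(0,0,1,2,2,3,4)$ are local. So is $\lambda''=(0,0,1,2,3,3,4)$, the merge of $(0,1,2,3,4)$ and $(0,3)$. All three give equality in Proposition 2.3.

Now let $a\ge1$, $d<2b$ and $d<a+c$. Then $a<b<c$ and $d<e$. If $e>2b$, the sequence $\nu-\lambda$ is admissible. If $c>2a$, so is $\nu-\lambda''$. There remains the case $e=2b$, $c=2a$. Here $e>a+c$, since otherwise $2b=3a$ and the hypothesis would give $d\ge2b$. Also $d\ge a+b>c$, and so $\nu-\lambda'$ is admissible. In each case the difference still satisfies the hypothesis, and we conclude by induction on $a$.\fin

\section{Proof of Theorem B.}

{\bf (B1):} Let $H=H(P)$. Choose $x,z_0=1,z_1,\dots,z_{m-1}\in R$ with $\rho(x)=m$ and $\rho(z_k)=w_k$, and put $y=z_1$. By (1) the $w_k$ increase with $k$, and $n+w_k<w_{k+2}$ for $k\le m-3$. Moreover $n+w_k=w_{k+1}+m(\nu_{k+1}-\nu_k)$. So (2) gives
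$$
yz_k=c_{k+1}z_{k+1}+\sum_{j\le k}a_{kj}z_j\qquad(k\le m-2),
$$
with coefficients in $K[x]$ and $\deg c_{k+1}=\nu_{k+1}-\nu_k$. By induction, $z_k$ is a polynomial in $y$ over $K(x)$ of degree $k$ with leading coefficient $1/d_k$, where $d_k=c_1\cdots c_k$ has degree $\nu_k$.

For $a\in K$ put $t=x-a$ and $B=R\otimes_{K[x]}\OO$. This is a product of discrete valuation rings, because the curve is non--singular, and the $z_k$ form a basis of it. Hence $(B,y)$ is a local pair with sequence $(\ord_ad_k)_k$. The sum of these sequences over all $a$ is $\nu$.

\medskip
{\bf (B2):} Let $\nu$ be the sum of the sequences $\lambda^{(i)}$ of local pairs $(B^{(i)},y_i)$, $1\le i\le s$. Let $f_i$ be the characteristic polynomial of $y_i$, let $g_{ik}$ be the polynomials of Lemma 2.1, and put $M=\nu_{m-1}+1$. The polynomial $f_i$ is separable. By Newton's lemma there is an $N$ such that every monic polynomial of degree $m$ congruent to $f_i$ modulo $t^N$ has a root $y_i'\in y_i+t^MB^{(i)}$.

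Take distinct $a_1,\dots,a_s\in K$, and identify $t$ with $x-a_i$ in the $i$-th pair. By the Chinese remainder theorem there are polynomials $f_0,G_k\in K[x][y]$, monic in $y$ of degrees $m$ and $k$, with
$$
f_0\equiv f_i\ \ ({\rm mod}\ (x-a_i)^N),\qquad G_k\equiv g_{ik}\ \ ({\rm mod}\ (x-a_i)^M).
$$
These do not depend on $n$. Set $\pi=\prod_i(x-a_i)^N$ and
$$
f=f_0+\pi\cdot(x^{n-sN}+c),\qquad z_k=G_k\Big/\prod_i(x-a_i)^{\lambda_k^{(i)}},
$$
where $c\in K$ is general.

Give $x$ and $y$ the weights $m$ and $n$. For large $n$ the leading form of $f$ is $y^m+x^n$, and that of $G_k$ is $y^k$. As $\gcd(m,n)=1$, the polynomial $f$ is irreducible, and the non--singular model of $f=0$ has a single point $P$ over $x=\infty$. There $\rho(x)=m$, $\rho(y)=n$ and $\rho(z_k)=w_k$.

It remains to see that the $z_k$ form a basis of $R$, which we may check over each point of the affine line. Where $\pi\ne0$, the plane curve is a general fibre of the function $f_0/\pi+x^{n-sN}$, and so it is non--singular. There $1,y,\dots,y^{m-1}$ is a basis, and hence so are the $z_k$. At $a_i$, send $y$ to the root $y_i'$ of $f$. The elements $t^{-\lambda_k^{(i)}}G_k(y_i')$ are congruent modulo $t$ to the basis of Lemma 2.1. Hence they are a basis of $B^{(i)}$, and $y\mapsto y_i'$ identifies $R\otimes_{K[x]}\OO$ with $B^{(i)}$. This proves that $H(P)=H$.

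\medskip
{\bf (B3):} Since $\nu_1=0$, every summand in (ii) has $\lambda_1=0$. Now apply Propositions 2.3 and 2.4.\fin

\st{Corollary 3.1.} Let $m\ge7$, and let $u>2m$ be prime to $m$. Then
$$
\langle m,u\rangle\setminus\{u\}=\langle m,\,u+m,\,2u,\,3u\rangle
$$
is not Weierstrass. For instance, $\langle7,22,30,45\rangle$ is not Weierstrass.

{\bf Proof.} The semigroup is $H(m,u+m,\nu)$ with $\nu_k=k$ for $k\ge2$. Condition (1) reads $u+m>3m$, and (iii) fails because $5+6<3\cdot2+2\cdot3$.\fin

\st{Remarks 3.2.} (i) Condition (1) cannot be omitted. For $u=1$ the same sequence $\nu$ gives $H(m,m+1,\nu)=\langle2,3\rangle$, which is Weierstrass.\\
(ii) Section 2 and the proof of (B1) do not use the characteristic of $K$, and neither does Lemma 4.1.3 below. So the non--Weierstrass semigroups of this paper are not realized in any characteristic.

\section{Proof of Theorem A.}

\subsection{Semigroups which are not Weierstrass.}

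If the $w_k$ increase with $k$ and $n>m$, then $H(m,n,\nu)$ has multiplicity $m$. Its other minimal generators are the $w_k$, $k\ge1$, such that $\nu_i+\nu_{k-i}<\nu_k$ for all $0<i<k$.

\st{Corollary 4.1.1.} Let $m\ge7$.\\
(i) For $4\le e\le m$ there are non--Weierstrass semigroups of multiplicity $m$ and embedding dimension $e$.\\
(ii) Among the semigroups of multiplicity $m$ and genus at most $g$, the proportion of non--Weierstrass ones stays above a positive constant as $g\to\infty$.

{\bf Proof.} (i) Put $d=e-1$ and $\nu_k=4k-\lceil k/d\rceil$ for $k\ge2$. This sequence is admissible, and $\nu_{k-1}<\nu_k$ for $k\ge2$. For $i,j\ge2$ we have $\nu_i+\nu_j=\nu_{i+j}$ exactly when $\lceil i/d\rceil+\lceil j/d\rceil=\lceil(i+j)/d\rceil$. This never holds if $i+j\le d$. It holds for $(i,j)=(2,d-1)$, and for $i=d$ and any $j\ge2$. So for large $n$ the minimal generators of $H(m,n,\nu)$ are $m,w_1,\dots,w_d$. Since $\nu_5+\nu_6\le42$ and $3\nu_2+2\nu_3=43$, Theorem B applies.

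(ii) For $d=m-1$ all the inequalities $\nu_i+\nu_j\le\nu_{i+j}$ with $i,j\ge1$ are strict. Hence, for some $c>0$ and all large $T$, at least $cT^{m-2}$ admissible sequences with $\nu_{m-1}\le T$ violate (iii). Combine each of them with the $T$ integers $n\equiv1$ (mod $m$) between $2mT$ and $3mT$. We obtain at least $cT^{m-1}$ distinct non--Weierstrass semigroups of genus at most $2m^2T$. On the other hand, there are at most $g^{m-1}$ semigroups of multiplicity $m$ and genus at most $g$.\fin

\st{Corollary 4.1.2.} Let $m\ge9$, and let $u>2m$ be prime to $m$. Then
$$
\langle m,\,u+m,\,2u,\,3u,\,(m-2)u-m\rangle
$$
is a symmetric semigroup of embedding dimension $5$ which is not Weierstrass.

{\bf Proof.} Take $n=u+m$ and the admissible sequence
$$
\nu=(0,0,2,3,\dots,m-3,m-1,m-1).
$$
Condition (1) holds, and the minimal generators are $m,w_1,w_2,w_3,w_{m-2}$, as displayed. We have $w_k+w_{m-1-k}=w_{m-1}$ for all $k$, so the semigroup is symmetric. As $m\ge9$ we still have $\nu_5=5$ and $\nu_6=6$, and (iii) fails.\fin

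The remaining cases come from a forced covering of a hyperelliptic or elliptic curve. In [T] and [T1] the obstruction is the semigroup of the covered curve. Here that semigroup is Weierstrass, and the obstruction lies in the degrees of two line bundles on the covered curve.

\st{Lemma 4.1.3.} Let $N\ge3$, $0\le j<\gamma$ and $n>(4\gamma+2)N$. Suppose that the Ap\'ery set of $H$ with respect to $2N\in H$ consists of
$$
0,\quad(2\gamma+1)N,\quad n,\quad n+N,\quad2n-jN,\quad2n-(j-1)N
$$
and of $2N-6$ further numbers greater than $2n+(2\gamma+2)N$. Then $H$ is not Weierstrass.

{\bf Proof.} Suppose $H=H(P)$ and $\rho(x)=2N$. Let $1,y,u_1,u_2,v_1,v_2$ be the members of a $K[x]$--basis of $R$ having the six pole orders listed. Let $A\subset F_1\subset F_2$ be the $K[x]$--modules spanned by the first two, four and six of them. By (2),
$$
y^2\in A,\qquad yu_i\in F_1,\qquad yv_i\in F_2,\qquad u_iu_l\in F_2 .
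$$
Thus $A$ is a ring. Being a direct summand of $R$, it equals $R\cap K(x,y)$ and so is a Dedekind domain. The $A$--modules $L_1=F_1/A$ and $L_2=F_2/F_1$ are torsion free of rank one, hence invertible. Multiplication induces a map $L_1\otimes_AL_1\to L_2$.

The submodule $Au_1$ of $L_1$ is spanned over $K[x]$ by $u_1$ and $yu_1$. By (2) the coefficient of $u_2$ in $yu_1$ has degree $\gamma$. So $Au_1$ has codimension $\gamma$ in $L_1$, and $u_1\otimes L_1$ has codimension $\gamma$ in $L_1\otimes_AL_1$.

The image of $u_1\otimes L_1$ in $L_2$ is spanned by $u_1^2$ and $u_1u_2$. Their pole orders $2n$ and $2n+N$ are congruent modulo $2N$ to those of $v_1,v_2$, in some order. By (2), one of the two products in the determinant of their coefficients has degree $j$, and the other has smaller degree. So this image has codimension $j$ in $L_2$. In particular $L_1\otimes_AL_1\to L_2$ is non--zero, hence injective. It follows that $\gamma\le j$, a contradiction.\fin

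For $N=3$ and $\gamma=1$ the lemma recovers the semigroups $\langle6,9,n,n+3\rangle$ of [E-S] with $n>18$.

\st{Proof of (A1) and (A3).} Let $n>42$ be prime to $3$, and let $j\in\{0,1,2\}$. The semigroup
$$
\langle6,\,21,\,n,\,n+3,\,2n-3j,\,2n-3j+3\rangle
$$
has embedding dimension $4+j$, and the lemma applies to it with $N=\gamma=3$. With Theorem 1 and Corollary 4.1.1 this proves (A1).

Now let $n\ge25$ be odd. The semigroup $\langle8,12,n,n+4,3n-8\rangle$ has embedding dimension $5$ and Ap\'ery set
$$
0,\quad12,\quad n,\quad n+4,\quad2n,\quad2n+4,\quad3n-8,\quad3n+4 .
$$
So it is symmetric, and the lemma applies with $N=4$, $\gamma=1$, $j=0$. With Corollary 4.1.2 this proves (A3).\fin

\subsection{Two lemmas on plane models.}

Let $n>0$ be prime to $m$. Let $f=y^m+\sum_{i=1}^ma_iy^{m-i}$, where $a_i\in K(x)$, $\deg a_m=n$ and $\deg a_i<in/m$ for $i<m$. As in Section 3, the non--singular model of $f=0$ is irreducible and has one point $P$ over $x=\infty$, with $\rho(x)=m$ and $\rho(y)=n$. For $a\in K$ we view the roots of $f$ as Puiseux series in $x-a$, and we write $v$ for the valuation with $v(x-a)=1$. Then $\ord_a\disc f$ is the sum of $v(f')$ over the $m$ roots, where $f'=\partial f/\partial y$.

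\st{Lemma 4.2.1.} For $0\le k<m$ let $z_k\in R$ be a polynomial in $y$ of degree $k$ with leading coefficient $c_k\in K(x)$, and assume that the $\rho(z_k)$ are pairwise incongruent modulo $m$. Put $D=\disc f\cdot\prod c_k^2$. Suppose that each $a\in K$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] the $a_i$ are regular at $a$, the $c_k$ are units at $a$, and the plane curve $f=0$ is non--singular along $x=a$;
\item[(b)] $\ord_aD\le\sum_Q(e_Q-1)$, where the $e_Q$ are the ramification indices of the points over $a$.
\end{itemize}
Then the $\rho(z_k)$ form the Ap\'ery set of $H(P)$.

{\bf Proof.} The discriminant of the $z_k$ is $D$. It is the discriminant of $R$ over $K[x]$ times the square of the determinant of the $z_k$ in a basis of $R$. The discriminant of $R$ has order $\sum_Q(e_Q-1)$ at $a$, and in case (a) this order is $\ord_a\disc f$. So the determinant has no zero.\fin

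Fix $0<i<m$. For integers $\mu\ge0$ and $\ell\ge1$, let $\varphi$ be the largest convex function on $[0,m]$ with $\varphi(0)=0$, $\varphi(i)\le\mu$ and $\varphi(m)=\ell$. Define the vector
$$
[\mu,\ell]=\big(k\ell-m\lfloor\varphi(k)\rfloor\big)_{k=1,\dots,m-1}.
$$
We also allow $\mu=\infty$, in which case $\varphi(k)=k\ell/m$.

\st{Lemma 4.2.2.} Suppose that $n=\sum_j\ell_j$ is prime to $m$, and that either $m\sum_j\mu_j<in$ or all $\mu_j$ are $\infty$. Then the entries of $\sum_j[\mu_j,\ell_j]$, together with $0$, form the Ap\'ery set of a Weierstrass semigroup with respect to $m$.

{\bf Proof.} The computation is a case of Ore's index formula [Or]. Choose distinct $x_j\in K$ and set $A=\prod(x-x_j)^{\mu_j}$, or $A=0$ if the $\mu_j$ are infinite. Set $C=c\prod(x-x_j)^{\ell_j}$ with $c\in K$ general, and
$$
f=y^m+Ay^{m-i}+C .
$$
Let $g_k=y^k$ for $k\le i$, and $g_k=y^k+Ay^{k-i}=-Cy^{k-m}$ for $k>i$. The functions
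$$
z_k=g_k\Big/\prod_j(x-x_j)^{\lfloor\varphi_j(k)\rfloor}
$$
have the required pole orders. Away from the $x_j$ they are regular, and (a) holds by generic smoothness.

Fix $a=x_j$ and drop the index $j$. The graph of $\varphi$ is the Newton polygon of $f$. Thus $i$ roots have valuation $\sigma=\varphi(i)/i$, and $m-i$ roots have valuation $\sigma'=(\ell-\varphi(i))/(m-i)\ge\sigma$. At every root, $v(g_k)\ge k\sigma=\varphi(k)$ for $k\le i$, and $v(g_k)\ge\ell-(m-k)\sigma'=\varphi(k)$ for $k>i$. Hence $z_k\in R$.

We have $yf'=my^m+(m-i)Ay^{m-i}$. So $v(f')=(m-1)\sigma$ at the first $i$ roots and $v(f')=\ell-\sigma'$ at the others. When the three terms of $f$ lie on one edge, this uses that $c$ is general. Summing,
$$
\ord_a\disc f=m\varphi(i)+(m-i-1)\ell=2\sum_{k=0}^{m-1}\varphi(k).
$$
Therefore $\ord_aD$ is twice the sum of the fractional parts of the $\varphi(k)$. An edge of width $h$ whose slope has denominator $d$ contributes $h-h/d$ to this number. The $h$ corresponding roots belong to points whose ramification indices are divisible by $d$, so they contribute at least $h-h/d$ to $\sum(e_Q-1)$. Thus (b) holds.\fin

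\subsection{Symmetric semigroups of multiplicity six and seven.}

By Theorem 1, item (A2) follows from the next two propositions. In both we label the Ap\'ery set so that $w_k\equiv kw_1$ (mod $m$), and we write $w=(w_1,\dots,w_{m-1})$. The numbers $(w_i+w_j-w_{i+j})/m$, with indices taken modulo $m$, are non--negative integers.

\st{Proposition 4.3.1.} Every symmetric semigroup of multiplicity $6$ is Weierstrass.

{\bf Proof.} The largest Ap\'ery element $W$ is odd.

{\bf Case 1:} $W\equiv\pm1$ (mod $6$). Choose the labels so that $W=w_5$. Then $w_1+w_4=w_2+w_3=w_5$, and solving these equations gives
$$
w=\alpha\,(3,0,3,0,3)+\beta\,(2,4,0,2,4)+\delta\,(1,2,3,4,5),
$$
where $6\alpha=2w_1-w_2$, $6\beta=w_1+w_2-w_3$ and $6\delta=2w_4-w_2$. So $\alpha,\beta,\delta\in\N$. The three vectors are $[\infty,3]$, $[\infty,2]$ and $[\infty,1]$, and Lemma 4.2.2 applies.

{\bf Case 2:} $W\equiv3$ (mod $6$). Then $w_1+w_2=w_4+w_5=w_3$. Replacing the label $k$ by $6-k$ if necessary, we may assume $w_2>w_4$. Now
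$$
w=\alpha\,(3,0,3,0,3)+\beta\,(3,6,9,6,3)+\delta\,(2,4,6,2,4),
$$
where $6\alpha=2w_1-w_2$, $6\beta=2w_4-w_2$ and $2\delta=w_2-w_4$. So $\alpha,\beta,\delta\in\N$ and $\delta>0$. For $i=2$ the three vectors are $[1,3]$, $[0,3]$ and $[0,2]$. Since $6\alpha<2(3\alpha+3\beta+2\delta)$, Lemma 4.2.2 applies again.\fin

\st{Proposition 4.3.2.} Every symmetric semigroup of multiplicity $7$ is Weierstrass.

{\bf Proof.} Choose the labels so that $W=w_6$. Then $w_1+w_5=w_2+w_4=2w_3=w_6$. These equations define a space of dimension three, which contains
$$
\begin{array}{ll}
{\bf a}=(6,5,4,3,2,8),&{\bf b}=(1,2,3,4,5,6),\\
{\bf c}=(4,8,5,2,6,10),\quad&{\bf c}'=(9,4,6,8,3,12).
\end{array}
$$
Put $\theta=(2w_2-w_1-w_3)/7$, an integer, and $\delta=|\theta|$. If $\theta\ge0$, then
$$
w=\alpha{\bf a}+\beta{\bf b}+\delta{\bf c},\qquad7\alpha=2w_1-w_2,\quad7\beta=2w_4-w_1 .
$$
If $\theta<0$, then
$$
w=\alpha{\bf a}+\beta{\bf b}+\delta{\bf c}',\qquad7\alpha=2w_2-w_4,\quad7\beta=2w_5-w_3 .
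$$
Both formulas are checked by evaluating the linear forms on the three vectors. In either case $\alpha,\beta,\delta\in\N$. Put $\varepsilon=\beta-\alpha$.

{\bf Case 1:} $\theta\ge0$ and $4\varepsilon<5\delta$. List the coordinates in the order $3,6,2,5,1,4$. Then ${\bf a},{\bf b},{\bf c}$ become
$$
(4,8,5,2,6,3),\qquad(3,6,2,5,1,4),\qquad(5,10,8,6,4,2).
$$
For $i=1$ these are $[0,4]$, $[1,3]$ and $[0,5]$. Lemma 4.2.2 requires $7\beta<4\alpha+3\beta+5\delta$, which is our assumption.

{\bf Case 2:} $\theta<0$ and $2\varepsilon<3\delta$. List the coordinates in the order $5,3,1,6,4,2$. Then ${\bf a},{\bf b},{\bf c}'$ become
$$
(2,4,6,8,3,5),\qquad(5,3,1,6,4,2),\qquad(3,6,9,12,8,4).
$$
For $i=3$ these are $[0,2]$, $[3,5]$ and $[0,3]$. The lemma requires $21\beta<3(2\alpha+5\beta+3\delta)$, which again is our assumption.

\medskip
In the two remaining cases $\varepsilon\ge0$. In fact $\varepsilon>0$, since otherwise $\delta=0$ and $w_1=7\alpha$. Choose coprime squarefree polynomials $p,r\in K[x]$ of degrees $\alpha,\delta$, and a polynomial $q$ of degree $\varepsilon$ with general constant term.

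{\bf Case 3:} $\theta\ge0$ and $4\varepsilon\ge5\delta$. Put $n=\varepsilon+4\delta$ and
$$
s=y,\qquad U=y^2,\qquad G=\frac{y^3}{r}+\frac1p,
$$
$$
f=r^2\,(sG^2-r^2q-rU)=y\Big(y^3+\frac rp\Big)^2-r^3y^2-r^4q .
$$

{\bf Case 4:} $\theta<0$ and $2\varepsilon\ge3\delta$. Put $n=\varepsilon+9\delta$ and
$$
s=y+1,\qquad U=\frac{ys}{r^2},\qquad G=\frac{y^2s}{r^3}+\frac rp,
$$
$$
f=r^6\,(sG^2-r^3q-r^3U)=s\Big(y^2s+\frac{r^4}p\Big)^2-r^7ys-r^9q .
$$

We treat these two cases together. The number $n=w_1-7\alpha$ is prime to $7$. The degree conditions of Section 4.2 hold, in Case 3 because $\delta<5\varepsilon$, and in Case 4 because $\delta<3\varepsilon$ and $4\delta<5\varepsilon$. Define $z_0=1$ and
$$
z_1=py,\quad z_2=pU,\quad z_3=pG,\quad z_4=\frac{psG}{r},\quad z_5=\frac{pUG}{r},\quad z_6=z_2z_4 .
$$
The pair $(\rho(U),\rho(G))$ is $(2\varepsilon+8\delta,\,3\varepsilon+5\delta)$ in Case 3 and $(2\varepsilon+4\delta,\,3\varepsilon+6\delta)$ in Case 4. Since ${\bf a}+{\bf b}=(7,7,7,7,7,14)$, it follows that $\rho(z_k)=w_k$ for all $k$. The product of the leading coefficients is $p^7/r^7$ in Case 3 and $p^7/r^{21}$ in Case 4.

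We verify the hypotheses of Lemma 4.2.1. Where $pr\ne0$ the $z_k$ are regular, and (a) holds by generic smoothness, applied to the constant term of $q$. At a zero $a$ of $p$ or $r$ the polynomial $q$ is a unit, and the seven roots of $f$ behave as follows.
$$
\begin{array}{c|c|c|ccccc}
\text{Case}&\text{zero of}&\text{roots}&v(y)&v(s)&v(U)&v(G)&v(f')\\ \hline
3,4&p&6&-1/3&-1/3&-2/3&-1/6&-7/6\\
3&p&1&2&2&4&-1&-2\\
4&p&1&0&2&2&-1&-2\\ \hline
3&r&6&1/3&1/3&2/3&2/3&8/3\\
3&r&1&2&2&4&0&2\\ \hline
4&r&4&2&0&0&3/2&13/2\\
4&r&3&0&3&1&0&6
\end{array}
$$
The values $v(y)$ and $v(s)$ are read from the Newton polygons of $f$ as a polynomial in $y$ and in $s$, and they determine $v(U)$. The equation $f=0$ then gives $v(G)$. In the sixth row this uses that $q+U$ is a unit, which is true because the residue of $U^2$ there is $-1/p(a)$ and $q(a)$ is general. The last column comes from
$$
\begin{array}{ll}
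f'=r^2G^2+6ry^3G-2r^3y&\text{in Case 3},\\[2pt]
f'=r^6G^2+2r^3sG\,(3y^2+2y)-r^7(2y+1)\quad&\text{in Case 4}.
\end{array}
$$
In every row but the last, one of the three terms has smaller valuation than the other two. In the last row the first two terms are $s^2$ and $2s^2$ up to higher order, and they do not cancel.

The table shows that $v(z_k)\ge0$ at every root, so $z_k\in R$. It also gives (b):
\begin{itemize}
\item At a zero of $p$ we have $\ord_aD=-7-2+14=5$. Six roots have $v(G)=-1/6$, so there is a point of ramification index $6$.
\item At a zero of $r$ in Case 3 we have $\ord_aD=16+2-14=4$. Six roots belong to points of index divisible by $3$, so $\sum(e_Q-1)\ge4$.
\item At a zero of $r$ in Case 4 we have $\ord_aD=26+18-42=2$. Four roots belong to points of even index, so $\sum(e_Q-1)\ge2$.
\end{itemize}
By Lemma 4.2.1 the semigroup is $H(P)$. This completes the proof of the proposition and of Theorem A.\fin

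In multiplicity $7$, Hurwitz's problem is thus decided for the symmetric semigroups, and for $H(7,n,\nu)$ when $n$ is large in terms of $\nu$. We do not know whether every non--Weierstrass semigroup of multiplicity $7$ violates $w_1+w_5+w_6\le3w_2+2w_3$ for one of the six labellings of its Ap\'ery set.

\bigskip
\centerline{\bf REFERENCES}
\small
\begin{description}
\itemsep=0pt
\item{[Bh]} Bhargava, M.: $P$--orderings and polynomial functions on arbitrary subsets of Dedekind rings, J. reine angew. Math. {\bf 490}, 101--127 (1997).

\item{[B]} Buchweitz, R.O.: On Zariski's criterion for equisingularity and non--smoothable monomial curves, Th\`ese, Paris VII (1981).

\item{[C-F-S-V]} Contiero, A., Fontes, A.L., Stevens, J., Vargas, J.Q.: On nonnegatively graded Weierstrass points, arXiv:2111.07721.

\item{[E-S]} Eisenbud, D., Schreyer, F.-O.: Minimal non--Weierstrass semigroups, arXiv:2603.00780.

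\item{[H]} Hurwitz, A.: \"Uber algebraische Gebilde mit eindeutigen Transformationen in sich, Math. Ann. {\bf 41}, 403--442 (1893).

\item{[K]} Komeda, J.: On Weierstrass points whose first non--gaps are four, J. reine angew. Math. {\bf 341}, 68--86 (1983).

\item{[K1]} Komeda, J.: On the existence of Weierstrass points whose first non--gaps are five, Manuscripta Math. {\bf 76}, 193--211 (1992).

\item{[K2]} Komeda, J.: Double coverings of curves and non--Weierstrass semigroups, Comm. Algebra {\bf 41}, 312--324 (2013).

\item{[K-M-P]} Komeda, J., Matsutani, S., Previato, E.: The sigma function for Weierstrass semigroups $\langle3,7,8\rangle$ and $\langle6,13,14,15,16\rangle$, arXiv:1303.0451.

\item{[K-O]} Komeda, J., Ohbuchi, A.: On double coverings of a pointed non--singular curve with any Weierstrass semigroup, Tsukuba J. Math. {\bf 31}, 205--215 (2007).

\item{[M]} Maclachlan, C.: Weierstrass points on compact Riemann surfaces, J. London Math. Soc. (2) {\bf 3}, 722--724 (1971).

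\item{[Ok]} Okutsu, K.: Construction of integral basis I, Proc. Japan Acad. Ser. A {\bf 58}, 47--49 (1982).

\item{[Or]} Ore, \O.: Newtonsche Polygone in der Theorie der algebraischen K\"orper, Math. Ann. {\bf 99}, 84--117 (1928).

\item{[T]} Torres, F.: Weierstrass points and double coverings of curves with application: Symmetric numerical semigroups which cannot be realized as Weierstrass semigroups, Manuscripta Math. {\bf 83}, 39--58 (1994).

\item{[T1]} Torres, F.: On certain $N$--sheeted coverings of curves and numerical semigroups which cannot be realized as Weierstrass semigroups, arXiv:alg-geom/9407012.

\item{[V]} Vemulapalli, S.: Bounds on successive minima of orders in number fields and scrollar invariants of curves, arXiv:2207.10522.
\end{description}

\end{document}
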